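\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\I}{\mathscr I}
\newcommand{\A}{\mathscr A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Adj}{\mathcal{A}dj}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title{The adjunction exact sequence for arbitrary plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach an adjoint ideal sheaf to any plurisubharmonic function $\vp$ and any simple normal crossing divisor. We prove that it is coherent, has the openness property and satisfies the adjunction exact sequence, with no assumption on $\vp$. We then compare it with Guenancia's adjoint ideal, for which coherence and adjunction were known when $e^\vp$ is H\"older continuous and the divisor is smooth. We find the optimal modulus of continuity in that theorem, for all simple normal crossing divisors, and we compute the restriction of Guenancia's ideal to a smooth hypersurface for every $\vp$. Finally, we describe both ideals for all toric plurisubharmonic functions.
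\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The multiplier ideal $\I(\vp)$ of a plurisubharmonic (psh) function $\vp$ on a complex manifold $X$ consists of the holomorphic germs $F$ with $|F|^2e^{-2\vp}$ locally integrable. Adjoint ideals relate it to the multiplier ideals of the restrictions of $\vp$. Let $D$ be a simple normal crossing (SNC) divisor, given near a point $x$ by $z_1\cdots z_p=0$. Guenancia \cite{Gue} defined $\Adj_D(\vp)_x$ as the set of germs $F$ such that, for some $c>1$,
\[
\frac{|F|^2e^{-2c\vp}}{\prod_{i\le p}|z_i|^2\log^2|z_i|}\quad\text{is integrable near }x.
\]
When $D=H$ is smooth, $\vp_{|H}\not\equiv-\infty$ and $e^\vp$ is locally H\"older continuous, he proved that $\Adj_H(\vp)$ is coherent and that the sequence
\begin{equation}\label{eq:gue}
0\longrightarrow \I(\vp)\otimes\Oo_X(-H)\longrightarrow \Adj_H(\vp)\longrightarrow \I(\vp_{|H})\longrightarrow 0
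\end{equation}
is exact \cite[Theorem C]{Gue}; see also \cite{Kim}. We state it here taking into account the strong openness theorem \cite{GZ1}.

For general $\vp$, the sequence \eqref{eq:gue} fails \cite{Gue}, and Guan and Li \cite{GL} showed that coherence fails too. Two substitutes are known. Li \cite{Li} keeps only the elements of $\Adj_H(\vp)$ whose restriction lies in $\I(\vp_{|H})$. This works for every $\vp$ with $\vp_{|H}\not\equiv-\infty$, and extends to singular subspaces through a resolution. Along a singular divisor it gives an ideal of Ein--Lazarsfeld type, which is non-trivial already for $\vp=0$, unlike $\Adj_D(\vp)$. Chan \cite{Ch1,Ch2} obtains exact sequences along all the strata of $D$, as Hacon--McKernan \cite{HM} and Ein--Popa \cite{EP} do algebraically, but for weights with analytic singularities. The problem of allowing more general weights is raised in \cite{CC}.

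\medskip
In the first part, we treat arbitrary weights and all strata at once. For $r=(r_1,\dots,r_p)$ with $r_i>0$, set
\[
P_r=\{|z_1|<r_1,\dots,|z_p|<r_p\},\qquad V(r)=r_1^2\cdots r_p^2 .
\]
We let $\A_D(\vp)_x$ be the set of germs $F$ such that, for some $c>1$ and some neighborhood $U$ of $x$,
\begin{equation}\label{eq:def}
\sup_r\ \frac1{V(r)}\int_{U\cap P_r}|F|^2e^{-2c\vp}<+\infty .
\end{equation}
This normalization is borrowed from Ohsawa's measure \cite{Oh}, with one radius for each component. If $D_i$ is a component of $D$, we write $D^i=(D-D_i)_{|D_i}$. If $E\le D$ is a sum of components, $\A_{D|E}(\vp)\subset\Oo_E$ is the sheaf of germs $f$ with $f_{|D_i}\in\A_{D^i}(\vp_{|D_i})$ for every $D_i\le E$.

\begin{thma}
Let $D$ be an SNC divisor and $\vp$ any psh function on $X$.
\begin{enumerate}
\item The ideal sheaf $\A_D(\vp)$ is coherent. For $D=0$ it is $\I(\vp)$.
\item For every $E\le D$, restriction induces an exact sequence
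\[
0\longrightarrow \A_{D-E}(\vp)\otimes\Oo_X(-E)\longrightarrow\A_D(\vp)\longrightarrow\A_{D|E}(\vp)\longrightarrow0 .
\]
\item A germ $F$ belongs to $\A_D(\vp)_x$ if and only if, for some neighborhood $U$ of $x$,
\begin{equation}\label{eq:ui}
\lim_{s\to+\infty}\ \sup_r\ \frac1{V(r)}\int_{U\cap P_r\cap\{\vp<-s\}}|F|^2e^{-2\vp}=0 .
\end{equation}
\end{enumerate}
\end{thma}

The function $\vp$ may be identically $-\infty$ on some strata. For a smooth hypersurface, $\A_H(\vp)$ turns out to be Li's ideal, so in that case (1) and (2) give an intrinsic description of a known object. Statement (3) removes the exponent $c$ from the definition; for $D=0$ it is the strong openness theorem, which we use in the proof. We deduce from Theorem A a vanishing theorem and an extension theorem from SNC divisors for arbitrary singular metrics.

\medskip
In the second part, we return to $\Adj_D(\vp)$ and determine exactly which modulus of continuity Guenancia's theorem requires.

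\begin{thmb}
Let $\omega:(0,1)\to(0,+\infty)$ be non-decreasing, and consider the condition
\begin{equation}\label{eq:L}
\liminf_{r\to0}\ \omega(r)\,|\log r|^N=0\quad\text{for every }N>0 .
\end{equation}
\begin{enumerate}
\item If \eqref{eq:L} holds and $e^\vp$ locally has modulus of continuity $O(\omega)$, then $\Adj_D(\vp)=\A_D(\vp)$ for every SNC divisor $D$. Hence $\Adj_D(\vp)$ is coherent, and each component $D_i$ gives an exact sequence
\[
0\to \Adj_{D-D_i}(\vp)\otimes\Oo_X(-D_i)\to\Adj_D(\vp)\to\Adj_{D^i}(\vp_{|D_i})\to0 .
\]
\item If \eqref{eq:L} fails, there are a coordinate hyperplane $H$ and a psh function $\vp$ on the unit polydisk of $\C^3$, with $\vp_{|H}\not\equiv-\infty$ and $e^\vp$ of modulus $O(\omega)$, such that $\Adj_H(\vp)$ is not coherent and does not restrict into $\I(\vp_{|H})$.
\end{enumerate}
\end{thmb}

To our knowledge, (1) is new for singular $D$ even when $e^\vp$ is H\"older continuous. Along a smooth hypersurface, we can also drop all regularity and find the correct last term of \eqref{eq:gue}. In coordinates $(z,w)$ with $H=\{z=0\}$, put $M_r(w)=\sup_{|z|<r}\vp(z,w)$. Let $\mathscr R_H(\vp)_x$ be the set of $f\in\Oo_{H,x}$ such that, for some $c>1$ and some neighborhood $U$ of $x$ in $H$,
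\[
\int_U|f|^2e^{-2cM_r}=O(|\log r|)\qquad(r\to0).
\]

\begin{thmc}
For every psh function $\vp$ and every smooth hypersurface $H$, the sequence
\[
0\longrightarrow \I(\vp)\otimes\Oo_X(-H)\longrightarrow \Adj_H(\vp)\longrightarrow \mathscr R_H(\vp)\longrightarrow 0
\]
is exact. In particular, \eqref{eq:gue} holds if and only if $\mathscr R_H(\vp)=\I(\vp_{|H})$.
\end{thmc}

Lastly, Guenancia computed the adjoint ideal of a monomial ideal along a coordinate hyperplane \cite[Theorem B]{Gue}, and doubted that this could be done for general toric psh functions. For such a function $\vp\not\equiv-\infty$ on the unit polydisk, let $g(t)=-\vp(e^{-t_1},\dots,e^{-t_n})$ on $[1,+\infty)^n$. Let $P(\vp)$ be the Newton convex body, that is, the set of $\lambda$ such that $g-\la\lambda,\cdot\ra$ is bounded above.

\begin{thmd}
Let $D=\{z_1\cdots z_p=0\}$ and $\widetilde\one=(0,\dots,0,1,\dots,1)$, with $p$ zeros. The ideals $\A_D(\vp)_0$ and $\Adj_D(\vp)_0$ are monomial, and
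\begin{align*}
z^\beta\in\A_D(\vp)_0&\iff \exists c>1:\ \ \beta+\widetilde\one\in c\,P(\vp),\\
z^\beta\in\Adj_D(\vp)_0&\iff \exists c>1:\ \ c\,g(t)\le\la\beta+\widetilde\one,t\ra+\tfrac12\textstyle\sum_{i\le p}\log t_i+O(1).
\end{align*}
\end{thmd}

The main tool is an inequality for subharmonic functions of one variable (Lemma \ref{lem:key}), which can be iterated because its constant is absolute. We do not treat divisors other than SNC ones, and our extension statements carry no $L^2$ estimate.

\section{Adjoint ideals of arbitrary plurisubharmonic functions}

\subsection{Preliminaries}

An SNC divisor is a finite sum of smooth, possibly disconnected, hypersurfaces $D_i$ meeting transversally. A psh function may be identically $-\infty$ on a connected component. We agree that $0\cdot\infty=0$, so that $\I(-\infty)=0$. Integrals are taken with respect to Lebesgue measure, and direct images by inclusions are omitted. We write $\Delta_r$ for the disk of radius $r$, and $\Delta=\Delta_1$.

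Condition \eqref{eq:def} does not depend on the local equations of the $D_i$. It is an open condition on $x$, and it persists when $c$ decreases. It therefore defines an ideal sheaf, which can only grow if $\vp$ is replaced by $\vp'\ge\vp-O(1)$.

For local questions we work in a chart $\Delta^n$ centered at $x$, in which $D_i=\{z_i=0\}$ for $i\le p$ and, after subtracting a constant, $\vp\le0$. We shrink and rescale this chart freely. For $I\subset\{1,\dots,p\}$ we set
\[
D_I=\bigcap_{i\in I}D_i,\qquad \psi_I=\sum_{j\le p,\ j\notin I}\log|z_j|,
\]
with $D_\varnothing=X$ and $\psi=\psi_\varnothing$.

We use the following known results. For (a), (b) and (c), see \cite{Dem}.
\begin{enumerate}
\item[(a)] Multiplier ideals are coherent (Nadel). The sum of any family of coherent ideal sheaves is coherent, by the strong noetherian property.
\item[(b)] (Ohsawa--Takegoshi.) If $u$ is psh and $\delta>0$, every $f\in\I(u_{|\{z_1=0\}})_0$ is the restriction of some $F\in\I(u+(1-\delta)\log|z_1|)_0$.
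\item[(c)] (Demailly.) Let $\vp\not\equiv-\infty$ and $\vp_m=\frac1{2m}\log\sum_j|\sigma_j|^2$, where the $\sigma_j$ are finitely many generators of $\I(m\vp)_0$. Then $\vp\le\vp_m+O(1)$ near $0$. By construction, $e^{\vp_m}$ is H\"older continuous and $e^{2m(\vp_m-\vp)}$ is integrable near $0$.
\item[(d)] (Guan--Zhou \cite{GZ1,GZ2}.) We have $\I(u)=\bigcup_{c>1}\I(cu)$. Moreover, if $f\notin\I(u)_x$, then for every neighborhood $U$ of $x$,
\[
\liminf_{s\to+\infty}\ e^{2s}\int_{U\cap\{u<-s\}}|f|^2>0 .
\]
\item[(e)] (\cite[\S4.4]{Hor}.) There is a constant $C$ such that $\int_{\Delta_{1/2}}e^{-v}\le C$ for all subharmonic $v<1$ on $\Delta$ with $v(0)=0$.
\end{enumerate}
By (d), $\A_0(\vp)=\I(\vp)$. The next lemma is a standard use of (c), as in \cite{DK}.

\begin{lemm}\label{lem:app}
Let $0<c'<c$ and $0<\delta<1$. For $m$ large enough,
\[
\I\big(c\vp_m+(1-\delta/2)\psi\big)_0\subset\I\big(c'\vp+(1-\delta)\psi\big)_0 .
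\]
\end{lemm}

\begin{proof}
Young's inequality, with exponents $q=m/(m-c')$ and $m/c'$, gives
\[
e^{-2c'\vp-2(1-\delta)\psi}\le e^{-2q(c'\vp_m+(1-\delta)\psi)}+e^{2m(\vp_m-\vp)}
\]
almost everywhere. It is enough to take $m$ such that $qc'\le c$ and $q(1-\delta)\le1-\delta/2$.
\end{proof}

\subsection{An inequality for subharmonic functions}

A subharmonic function is either very negative on a small disk, or close on average to its supremum there. The following lemma makes this precise. Suprema over small disks are used in a related way by Kiselman \cite{Kis}.

\begin{lemm}\label{lem:key}
There is an absolute constant $C$ with the following property. Let $u\le0$ be subharmonic and $F$ holomorphic on $\Delta$, let $\delta,r\in(0,1]$, and put $M(r)=\sup_{\Delta_r}u$. Then
\[
\frac1{r^2}\int_{\Delta_r}|F|^2e^{-2u}\le C\left(|F(0)|^2e^{-2M(r)}+\int_\Delta|F|^2e^{-2(1+8\delta)u}|z|^{2\delta-2}\right).
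\]
\end{lemm}

\begin{proof}
Call $J$ the last integral. If $r\ge e^{-2}$, the left-hand side is at most $e^4J$. If $M(r)\le\frac18\log r$, then $e^{16\delta u}\le r^{2\delta}$ on $\Delta_r$, so on this disk
\[
r^{-2}e^{-2u}\le r^{2\delta-2}e^{-2(1+8\delta)u}\le|z|^{2\delta-2}e^{-2(1+8\delta)u},
\]
and the left-hand side is at most $J$.

Suppose now that $r<e^{-2}$ and $M(r)>\frac18\log r$. The function $s\mapsto M(e^s)$ is convex and non-positive on $(-\infty,0)$, hence
\[
M(e^2r)-M(r)\le\frac{2M(r)}{\log r}<\frac14 .
\]
Choose $a\in\Delta_r$ with $u(a)>M(r)-\frac18$. Since $5<e^2$, the function $v(\zeta)=2u(a+4r\zeta)-2u(a)$ satisfies $v<\frac34$ on $\Delta$, and $v(0)=0$. As $\Delta_r\subset a+\Delta_{2r}$, (e) yields
\[
\frac1{r^2}\int_{\Delta_r}e^{-2u}\le Ce^{-2M(r)} .
\]
By the Cauchy estimates, $|F|^2\le2|F(0)|^2+Cr^2\int_\Delta|F|^2\le 2|F(0)|^2+Cr^2J$ on $\Delta_r$. Since $r^2e^{-2M(r)}\le1$, the lemma follows.
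\end{proof}

In the opposite direction we only need the mean value inequality. If $\mu$ is a finite rotation-invariant measure on a polydisk $Q$ centered at $0$, then
\begin{equation}\label{eq:mean}
\int_Q|F|^2e^{-2u}\,d\mu\ \ge\ \mu(Q)\,|F(0)|^2e^{-2\sup_Qu}.
\end{equation}

\subsection{Coherence}

We can now express \eqref{eq:def} through multiplier ideals on the strata.

\begin{prop}\label{prop:crit}
For $F\in\Oo_{X,x}$, consider the condition
\[
(\ast)_{c,\delta}\qquad F_{|D_I}\in\I\big(c\vp_{|D_I}+(1-\delta)\psi_I\big)_x\quad\text{for all }I\subset\{1,\dots,p\}.
\]
The following are equivalent:
\begin{enumerate}
\item[(i)] $F\in\A_D(\vp)_x$;
\item[(ii)] there is $c>1$ such that $(\ast)_{c,\delta}$ holds for all $\delta\in(0,1)$;
\item[(iii)] $(\ast)_{c,\delta}$ holds for some $\delta\in(0,1)$ and some $c>(1+8\delta)^p$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume \eqref{eq:def} with $U=\Delta^n$. Apply \eqref{eq:mean} in the variables $z_i$, $i\in I$, and let the corresponding radii decrease to $0$. By upper semicontinuity and monotone convergence,
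\[
\int_{D_I\cap\{|z_j|<r_j,\ j\le p,\ j\notin I\}}|F|^2e^{-2c\vp}\le C\prod_{j\le p,\ j\notin I}r_j^2 .
\]
So the integral of $|F|^2e^{-2c\vp-2(1-\delta)\psi_I}$ over the part of $D_I$ where $2^{-k_j-1}\le|z_j|<2^{-k_j}$ for these $j$ is $O(\prod_j2^{-2\delta k_j})$. Summing over the $k_j$ gives (ii). Clearly (ii) implies (iii).

Assume (iii), and shrink the chart so that all the integrals converge on it. Put $c_0=c(1+8\delta)^{-p}>1$. We apply Lemma \ref{lem:key} successively in $z_1,\dots,z_p$, the other variables being fixed, and use $M(r)\ge u(0)$ each time. At step $i$, each term splits into two. In the first, $z_i$ is set to $0$. In the second, the coefficient of $\vp$ is multiplied by $1+8\delta$ and the weight $|z_i|^{2\delta-2}$ appears. Since $\vp\le0$, we obtain
\[
\frac1{V(r)}\int_{P_r}|F|^2e^{-2c_0\vp}\le C^p\sum_I\int_{D_I}|F|^2e^{-2c\vp-2(1-\delta)\psi_I}
\]
for all $r\in(0,1]^p$. This gives (i).
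\end{proof}

\begin{proof}[Proof of Theorem A(1)]
On a chart, let $\mathscr B_\delta$ be the sheaf of germs satisfying $(\ast)_{c,\delta}$ with $c=(1+8\delta)^{p+1}$. It is a finite intersection of inverse images of multiplier ideals under the maps $\Oo_X\to\Oo_{D_I}$, so it is coherent. Proposition \ref{prop:crit}, applied at each point of the chart, shows that $\A_D(\vp)=\bigcup_\delta\mathscr B_\delta$. Thus $\A_D(\vp)=\sum_\delta\mathscr B_\delta$ is coherent by (a).
\end{proof}

\subsection{The adjunction exact sequence}

By Proposition \ref{prop:crit}, restriction maps $\A_D(\vp)$ into $\A_{D|E}(\vp)$. We first find the kernel. Let $z_E$ be the product of the coordinates defining $E$.

\begin{lemm}\label{lem:ker}
We have $z_EG\in\A_D(\vp)_x$ if and only if $G\in\A_{D-E}(\vp)_x$.
\end{lemm}

\begin{proof}
The ``if'' part follows from \eqref{eq:def}, because $|z_i|<r_i$ on $P_r$. Conversely, let $z_EG$ satisfy (ii) with exponent $c$. Let $I$ be a set of indices of components of $D-E$, and put $\psi'_I=\psi_I-\log|z_E|$. Then $|G|^2|z_E|^{2\delta}e^{-2c\vp-2(1-\delta)\psi_I'}$ is integrable on $D_I$ near $x$, for every $\delta$. For $1<c'<c$, the inequality $a^\theta b^{1-\theta}\le a+b$ with $\theta=c'/c$ gives
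\begin{equation}\label{eq:young}
e^{-2c'\vp}\le|z_E|^{2\delta}e^{-2c\vp}+|z_E|^{-2\delta c'/(c-c')} .
\end{equation}
For small $\delta$, the product of the last term with $e^{-2(1-\delta)\psi'_I}$ is integrable, since the two factors involve different variables. Hence $G$ satisfies (iii) for $D-E$.
\end{proof}

For surjectivity, the difficulty is that (b) gives no control on the other strata. When $e^\vp$ is H\"older continuous this control is automatic, by the argument of \cite{DK,Gue}.

\begin{lemm}\label{lem:hol}
Assume that $e^\vp$ is H\"older continuous with exponent $a$, and that $0<\delta<1$ and $c-p\delta/a>(1+8\delta)^p$. Then $\I(c\vp+(1-\delta)\psi)_x\subset\A_D(\vp)_x$.
\end{lemm}

\begin{proof}
Let $F$ belong to the first ideal, and fix $I$. Write points as $(z_I,w)$ with $w\in D_I$, and put $u_k(w)=\max(\vp(0,w),-k)$. On the polydisk $\{|z_i|<e^{u_k(w)/a},\ i\in I\}$ we have $\vp(z_I,w)\le u_k(w)+C$, with $C$ independent of $k$ and $w$. Apply \eqref{eq:mean} on this polydisk with the density $\prod_{i\in I}|z_i|^{2\delta-2}$, and integrate in $w$:
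\[
\int_{D_I}|F|^2e^{-2(c-|I|\delta/a)u_k-2(1-\delta)\psi_I}\le C'\int|F|^2e^{-2c\vp-2(1-\delta)\psi}.
\]
Letting $k\to\infty$ gives (iii).
\end{proof}

The general case is reduced to this one by approximation. The induction on components follows \cite{EP}. Demailly's approximants are also used to restrict singularities in \cite{DX}.

\begin{proof}[Proof of Theorem A(2)]
It remains to extend a given $f\in\A_{D|E}(\vp)_x$, where $x\in E$. We may assume $\vp\not\equiv-\infty$.

\emph{Step 1: $e^\vp$ is H\"older continuous and $E=D_1$.} There is $c>1$ such that $f\in\I(c\vp_{|D_1}+(1-\delta)\psi_{\{1\}})_x$ for all $\delta$. Choose $\delta$ small enough for Lemma \ref{lem:hol}. By (b), $f$ has an extension in $\I(c\vp+(1-\delta)\psi)_x\subset\A_D(\vp)_x$.

\emph{Step 2: $e^\vp$ is H\"older continuous and $E$ is arbitrary.} We use induction on the number of components of $E$. Write $E=D_1+E'$, and extend $f_{|D_1}$ to $F_1\in\A_D(\vp)_x$ by Step 1. Then $f-F_1=z_1G_0$ on $E$, for some $G_0\in\Oo_{X,x}$. Lemma \ref{lem:ker}, applied on each component of $E'$, shows that $G_{0|E'}\in\A_{(D-D_1)|E'}(\vp)_x$. By induction, some $G\in\A_{D-D_1}(\vp)_x$ agrees with $G_0$ on $E'$. Then $F_1+z_1G$ extends $f$ and lies in $\A_D(\vp)_x$.

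\emph{Step 3: $\vp$ is arbitrary and $E=D$.} By definition, $f\in\A_{D|D}(c\vp)_x$ for some $c>1$. Fix $c'\in(1,c)$, then $\delta\in(0,1)$ with $(1+8\delta)^p<c'$, and finally $m$ as in Lemma \ref{lem:app}. Since $\vp\le\vp_m+O(1)$, we have $f\in\A_{D|D}(c\vp_m)_x$. Step 2 provides an extension
\[
F\in\A_D(c\vp_m)_x\subset\I\big(c\vp_m+(1-\delta/2)\psi\big)_x\subset\I\big(c'\vp+(1-\delta)\psi\big)_x .
\]
This is the case $I=\varnothing$ of $(\ast)_{c',\delta}$. The other cases involve only $F_{|D}=f$, and they hold by Proposition \ref{prop:crit} applied to $c\vp$ on each $D_i$. Hence $F\in\A_D(\vp)_x$.

\emph{Step 4: the general case.} We use induction on $p$. Let $D_j$ be a component of $D-E$ through $x$. The restriction of $f$ to $E\cap D_j$ belongs to $\A_{D^j|E\cap D_j}(\vp_{|D_j})_x$. As $D^j$ has $p-1$ components through $x$, it extends to some $f_j\in\A_{D^j}(\vp_{|D_j})_x$. Take a lift $\tilde f\in\Oo_{X,x}$ of $f$. Then $f_j-\tilde f=z_EG$ on $D_j$ for some $G\in\Oo_{X,x}$, and $\tilde f+z_EG$ defines an element of $\A_{D|E+D_j}(\vp)_x$ extending $f$. Repeating this, we reach $E=D$, and Step 3 applies.
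\end{proof}

\begin{rema}
Let $\vp$ be attached to $\mathfrak a^b$, for a coherent ideal $\mathfrak a\ne0$ and $b>0$. By Lemma \ref{lem:hol} and Proposition \ref{prop:crit}, $\A_D(\vp)_x=\bigcup_{c>1}\bigcap_{\delta}\I(c\vp+(1-\delta)\psi)_x$. On a log resolution, this says that $\operatorname{ord}_\Gamma F+a(\Gamma)>b\operatorname{ord}_\Gamma\mathfrak a$ for each prime divisor $\Gamma$ on which $\mathfrak a$ vanishes, where $a(\Gamma)$ is the log discrepancy for $(X,D)$. If $\mathfrak a$ vanishes identically on no stratum, this is the adjoint ideal of \cite{HM,EP}.
\end{rema}

We obtain for arbitrary weights the analogue of the residue sequences of \cite{Ch1}.

\begin{coro}
Let $\A^\sigma\subset\A_D(\vp)$ consist of the germs vanishing on every $D_I$ with $|I|=\sigma+1$. Then $\A^0=\I(\vp)\otimes\Oo_X(-D)$, and for $\sigma\ge1$ restriction gives
\[
\A^\sigma/\A^{\sigma-1}\simeq\bigoplus_{|I|=\sigma}\I(\vp_{|D_I})\otimes\Oo_{D_I}\Big(-\sum_{j\notin I}D_j\Big).
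\]
\end{coro}

\begin{proof}
Lemma \ref{lem:ker} identifies $\A^0$. Applied on each $D_I$, it also shows that the map is well defined, and the map is clearly injective. By $\sigma$ applications of Theorem A(2), any $f\in\I(\vp_{|D_I})_x$ extends to some $G\in\A_{\sum_{i\in I}D_i}(\vp)_x$. Then $G\prod_{j\le p,\,j\notin I}z_j$ belongs to $\A^\sigma$ and vanishes on the other strata of codimension $\sigma$.
\end{proof}

For a singular metric $h$ with psh local weights, we define $\A_D(h)$ and $\A_{D|E}(h)$ through these weights.

\begin{coro}
Let $X$ be a weakly pseudoconvex K\"ahler manifold, $D$ an SNC divisor, and $(L,h)$ a singular hermitian line bundle whose curvature dominates a continuous positive definite $(1,1)$-form. Then
\[
H^q\big(X,\Oo_X(K_X+D+L)\otimes\A_D(h)\big)=0\qquad\text{for all }q>0 .
\]
Moreover, for $E\le D$, every section of $\Oo_E(K_X+D+L)\otimes\A_{D|E}(h)$ extends to a section of $\Oo_X(K_X+D+L)\otimes\A_D(h)$.
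\end{coro}

\begin{proof}
For $D=0$ this is Nadel's vanishing theorem \cite{Dem}. In general, twist the sequence of Theorem A(2), with $E=D_1$, by $K_X+D+L$. The outer terms are of the same kind for $(X,D-D_1)$ and $(D_1,D^1)$, and the last one is zero on any component of $D_1$ where $h\equiv+\infty$. Induction on the number of hypersurfaces $D_i$ gives the vanishing. The extension statement follows from the vanishing of $H^1$ for $D-E$.
\end{proof}

\subsection{The openness property}

\begin{proof}[Proof of Theorem A(3)]
Condition \eqref{eq:def} implies \eqref{eq:ui}, because $e^{-2\vp}\le e^{-2(c-1)s}e^{-2c\vp}$ on $\{\vp<-s\}$. We prove the converse by induction on $p$. The case $p=0$ is (d).

Let $F$ satisfy \eqref{eq:ui} with $U=\Delta^n$. The function $1_{\{\vp<-s\}}|F|^2e^{-2\vp}$ is lower semicontinuous. Letting $r_i\to0$ and using Fatou's lemma, we see that $F_{|D_i}$ satisfies \eqref{eq:ui} for $(D_i,D^i)$. By induction, $F_{|D}\in\A_{D|D}(\vp)_x$. Theorem A(2) then allows us to subtract an element of $\A_D(\vp)_x$ and assume that $F=z_1\cdots z_pG$. By Lemma \ref{lem:ker}, it suffices to show that $G\in\I(\vp)_x$.

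For $\tau\in[0,2]^p$, put $|\tau|=\sum\tau_i$ and
\[
u_\tau=\max\Big(\vp,\ \max_{\tau_i>0}\tau_i^{-1}\log|z_i|\Big).
\]
Then $\{u_\tau<-s\}=P_r\cap\{\vp<-s\}$ with $r_i=e^{-\tau_is}$, so \eqref{eq:ui} gives
\[
\int_{\{u_\tau<-s\}}|F|^2=o\big(e^{-2(1+|\tau|)s}\big).
\]
By the two parts of (d), $F\in\I((1+|\tau|+\eta)u_\tau)_x$ for some $\eta=\eta(\tau)>0$. Hence there is a neighborhood $U_\tau$ of $x$ such that
\[
\int_{U_\tau\cap\{u_\tau\le-s\}}|F|^2=O\big(e^{-2(1+|\tau|+\eta)s}\big).
\]
Choose $\lambda\in(0,1)$ with $(1-\lambda)(1+|\tau|+\eta)-|\tau|-p\lambda\ge1+\eta/2$. The box $Q_\tau=\prod_i[(1-\lambda)\tau_i,\tau_i+\lambda]$ contains a neighborhood of $\tau$ in $[0,2]^p$. Let $S_\tau(s)$ be the set of points of $U_\tau$ where $\vp<-s$ and $(-s^{-1}\log|z_i|)_{i\le p}\in Q_\tau$. On this set,
\[
u_\tau\le-(1-\lambda)s\qquad\text{and}\qquad|G|^2\le e^{2(|\tau|+p\lambda)s}|F|^2 .
\]
Therefore $\int_{S_\tau(s)}|G|^2=O(e^{-2(1+\eta/2)s})$.

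Finitely many boxes $Q_\tau$ cover $[0,2]^p$, and the set where $|z_i|<e^{-2s}$ for some $i\le p$ has volume $O(e^{-4s})$. So there are $\eta'>0$ and a neighborhood $U'$ of $x$ with
\[
\int_{U'\cap\{\vp<-s\}}|G|^2=O\big(e^{-2(1+\eta')s}\big).
\]
Summing over integers $s$ gives $G\in\I(\vp)_x$.
\end{proof}

\section{The Poincar\'e adjoint ideal}

\subsection{The optimal modulus of continuity}

For the density $|z|^{-2}(\log|z|)^{-2}$, the disk $\Delta_r$ has mass $2\pi/|\log r|$. On the annulus $2^{-k-1}\le|z|<2^{-k}$ this density is $O(4^kk^{-2})$. Summing \eqref{eq:def} over products of such annuli shows that
\[
\A_D(\vp)\subset\Adj_D(\vp)\quad\text{for every }\vp .
\]

\begin{proof}[Proof of Theorem B(1)]
Condition \eqref{eq:L} is preserved when $\omega(r)$ is replaced by $C\omega(Cr)$. So we may assume that $\omega$ is a modulus of continuity of $e^\vp$ in our chart, for the sup norm. Choose $r_k\to0$ with $\omega(r_k)\le|\log r_k|^{-k}$, and set $s_k=k\log|\log r_k|$, which tends to $+\infty$.

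Let $F\in\Adj_D(\vp)_x$, with exponent $c>1$, and fix $I$ and $\delta\in(0,1)$. If $|z_i|<r_k$ for all $i\in I$, then
\[
\vp(z_I,w)\le\max(\vp(0,w),-s_k)+\log2 .
\]
Apply \eqref{eq:mean} on this polydisk with the Poincar\'e density. In the remaining variables $z_j$, $j\le p$, this density dominates a multiple of $e^{-2(1-\delta)\psi_I}$. So, on a fixed neighborhood $U$ of $x$ in $D_I$,
\[
\int_U|F|^2e^{-2c\max(\vp,-s_k)-2(1-\delta)\psi_I}\le C|\log r_k|^p=Ce^{ps_k/k}.
\]
Put $u=c\vp_{|D_I}+(1-\delta)\psi_I$. Since $\psi_I\le0$, the weight on the left is at least $e^{2cs_k}$ on $\{u<-cs_k\}$. Hence, for every $\lambda\in(0,1)$,
\[
e^{2\lambda cs_k}\int_{U\cap\{\lambda u<-\lambda cs_k\}}|F|^2\le Ce^{(p/k-2(1-\lambda)c)s_k}\longrightarrow0 .
\]
By (d), $F_{|D_I}\in\I(\lambda u)_x$. As $\lambda$ and $\delta$ are arbitrary, $F$ satisfies condition (ii) of Proposition \ref{prop:crit} with any exponent in $(1,c)$. Thus $\Adj_D(\vp)=\A_D(\vp)$.

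The same equality holds for $D-D_i$ and on $D_i$, so the other assertions follow from Theorem A.
\end{proof}

\subsection{Restriction to a smooth hypersurface}

\begin{proof}[Proof of Theorem C]
We may assume $\vp\not\equiv-\infty$. If $F\in\Adj_H(\vp)_x$, then \eqref{eq:mean} on $\Delta_r$, with the Poincar\'e density, gives $F_{|H}\in\mathscr R_H(\vp)_x$.

If $zG\in\Adj_H(\vp)_x$, there is $c>1$ such that $|G|^2|z|^{2\delta}e^{-2c\vp}$ is integrable for all $\delta>0$. So $G\in\I(\vp)_x$ by \eqref{eq:young}. Conversely, $z\,\I(\vp)\subset\A_H(\vp)\subset\Adj_H(\vp)$. This identifies the kernel.

Now let $f\in\mathscr R_H(\vp)_x$, with exponent $c$. Fix $c>c_1>c_2>c_3>1$, and $\delta\in(0,1)$ with $(1+8\delta)c_3\le c_2$. Let $m$ be given by Lemma \ref{lem:app} for $c_1$, $c_2$ and $\delta$. If $a$ is a H\"older exponent of $e^{\vp_m}$, then near $x$ and for small $r$,
\[
M_r\le\max(\vp_{m|H},\,a\log r)+C .
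\]
Taking $r=e^{-s/a}$, we get $\int_{U\cap\{\vp_m<-s\}}|f|^2=O(se^{-2cs})$. Hence $f\in\I(c_1\vp_{m|H})_x$. By (b), $f$ has an extension
\[
F\in\I\big(c_1\vp_m+(1-\delta/2)\log|z|\big)_x\subset\I\big(c_2\vp+(1-\delta)\log|z|\big)_x .
\]
Shrink the chart, apply Lemma \ref{lem:key} to $u=c_3\vp(\cdot,w)$, and integrate in $w$. Using H\"older's inequality for the finite measure $|f|^2\,dw$, we find for small $r$
\[
\frac1{r^2}\int_{\{|z|<r\}}|F|^2e^{-2c_3\vp}\le C\int_H|f|^2e^{-2c_3M_r}+C\le C'|\log r|^{c_3/c}.
\]
Since $\sum_kk^{-2+c_3/c}<+\infty$, summing over dyadic annuli gives $F\in\Adj_H(\vp)_x$.
\end{proof}

\begin{rema}
It follows that $\mathscr R_H(\vp)$ does not depend on the coordinates, and that it is coherent exactly when $\Adj_H(\vp)$ is. Comparing Theorems A and C also gives
\[
\A_H(\vp)=\{F\in\Adj_H(\vp):\ F_{|H}\in\I(\vp_{|H})\},
\]
which is the ideal of \cite{Li}.
\end{rema}

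\subsection{An example}

If \eqref{eq:L} fails, there is an integer $N\ge1$ such that $\omega(r)\ge|\log r|^{-N}$ for small $r$. Theorem B(2) therefore follows from the next proposition, with $S$ a segment: the zero set of a coherent ideal is analytic, and $1\notin\I(K\log|w|)$ along $\{w=0\}$ when $K>1$. As in \cite{GL}, the construction uses centers that are active at widely separated scales.

\begin{prop}
Let $N\ge1$, and let $S\subset\Delta$ be a compact set with at least two points. On $\Delta^3$, with coordinates $(z,w,y)$ and $H=\{z=0\}$, there is a psh function $\vp$ such that:
\begin{enumerate}
\item[(i)] $e^\vp$ has modulus of continuity $O(|\log r|^{-N})$;
\item[(ii)] $\vp_{|H}=K\log|w|$ for some $K>1$;
\item[(iii)] the zero set of $\Adj_H(\vp)$ is $\{(0,0)\}\times S$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\kappa=1/(4N)$, $K=1/(1-\kappa)$ and $L=2/\kappa$. Choose a sequence $(b_k)_{k\ge1}$ in $S$ having every point of $S$ as a cluster value, and put $a_j=b_k$ for $k!\le j<(k+1)!$. Define
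\[
\eta(z,y)=\sum_{j\ge1}2^{-Nj}|z|^{2^{-j}}|y-a_j|^L,\qquad \vp=\log\big(|w|^K+\eta\big).
\]
Each term has psh logarithm and the series converges uniformly, so $\vp$ is psh. Property (ii) is clear. The function $e^\vp$ is uniformly Lipschitz in $(w,y)$. If $|z-z'|\le e^{-t}$, then $|\eta(z,y)-\eta(z',y)|$ is at most a constant times
\[
\sum_j2^{-Nj}e^{-t2^{-j}}=t^{-N}\sum_j(t2^{-j})^Ne^{-t2^{-j}}\le C_Nt^{-N}.
\]
This proves (i).

Outside $\{z=w=0\}$ the function $\vp$ is locally bounded, so $\Adj_H(\vp)$ is trivial there. Consider a point $(0,0,y_0)$ with $y_0\notin S$, and write $t=-\log|z|$. Keeping only the term with $2^j\le t<2^{j+1}$ gives $\eta\ge C^{-1}t^{-N}$ near this point. Hence, for $c>1$,
\[
\int e^{-2c\vp}\,dw\le C\eta^{-2(c-1/K)}\le C't^{\frac12+2N(c-1)} .
\]
For $c$ close to $1$ this is integrable at infinity against $dt/t^2$. So $1\in\Adj_H(\vp)$ at this point.

Finally, let $y_0\in S$, and let $k\to\infty$ along a subsequence on which $b_k\to y_0$. Define $\sigma$ and $r$ by $\sigma=2^{-N(k+1)!}$ and $|\log r|=2^{2\cdot k!}$, with $r<1$. Suppose that $|z|<r$ and $|y-b_k|^L<\sigma$. Then $\eta\le C\sigma$ for large $k$, because:
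\begin{itemize}
\item for $j<k!$, we have $|z|^{2^{-j}}\le\exp(-2^{k!})\le\sigma$;
\item for $k!\le j<(k+1)!$, we have $|y-a_j|^L<\sigma$;
\item the remaining coefficients $2^{-Nj}$ add up to at most $2\sigma$.
\end{itemize}
Thus $e^{M_r}\le C\sigma$ on $\{|w|^K<\sigma,\ |y-b_k|^L<\sigma\}$. For every neighborhood $U$ of $(0,y_0)$ in $H$ and all large $k$ in the subsequence, it follows that
\[
\int_Ue^{-2M_r}\ge C^{-1}\sigma^{-2+2/K+2/L}=C^{-1}\sigma^{-\kappa}=C^{-1}2^{(k+1)!/4}.
\]
This is not $O(|\log r|)$. So $1\notin\mathscr R_H(\vp)$ at this point, and $1\notin\Adj_H(\vp)$ by Theorem C.
\end{proof}

\subsection{The toric case}

\begin{proof}[Proof of Theorem D]
The defining integrals are invariant under the torus. By Parseval's formula, if a germ belongs to one of the two ideals, so do all its monomials. Hence both ideals are monomial, as in \cite{Gue}.

The function $g$ is non-decreasing in each variable, and we may assume $g\ge0$. Since $g(t)\le g(t+t_0\one)$ for $t_0\ge0$, where $\one=(1,\dots,1)$, it is enough to check the stated upper bounds on $g$ when all the $t_i$ are large. Put $A=\beta+\widetilde\one$ and $t_i=-\log|z_i|$.

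$\bullet$ In these variables, the integral in \eqref{eq:def} is a constant times the integral of
\[
\exp\Big(2cg(t)-2\la A,t\ra-2\sum_{i\le p}t_i\Big)
\]
over the region where $t_i>-\log r_i$ for $i\le p$. Suppose that \eqref{eq:def} holds. Taking $r_i=e^{-t_i}$ and keeping only the box $\prod_i[t_i,t_i+1]$, we get $cg\le\la A,\cdot\ra+O(1)$, that is, $A\in cP(\vp)$.

Conversely, assume this inequality, and let $c'=(1-\theta)c>1$ with $\theta>0$. Then $c'g-\la A,t\ra\le-\theta\sum_{i>p}t_i+O(1)$, and integration gives \eqref{eq:def} with exponent $c'$.

$\bullet$ We have $z^\beta\in\Adj_D(\vp)_0$ if and only if $e^{2cg(t)-2\la A,t\ra}\prod_{i\le p}t_i^{-2}$ is integrable for some $c>1$. Suppose it is. Integrate over the box whose $i$-th side is $[t_i,2t_i]$ if $A_i=0$ (which forces $i\le p$), and $[t_i,t_i+1]$ otherwise. This gives
\[
cg(t)\le\la A,t\ra+\frac12\sum_{A_i=0}\log t_i+\sum_{i\le p,\ A_i>0}\log t_i+O(1).
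\]
For every $\epsilon>0$, the last sum is at most $\epsilon\la A,t\ra+O(1)$. Dividing by $1+\epsilon$, with $1+\epsilon<c$, yields the required inequality.

Conversely, if that inequality holds and $c'=(1-\theta)c>1$ with $\theta>0$, then
\[
e^{2c'g(t)-2\la A,t\ra}\prod_{i\le p}t_i^{-2}\le C\prod_{i\le p}t_i^{-1-\theta}\prod_{i>p}e^{-2\theta t_i},
\]
and the right-hand side is integrable.
\end{proof}

\begin{rema}
Unlike $\I(\vp)$, the ideal $\A_D(\vp)$ depends on the boundary of $P(\vp)$. Take $H=\{z_1=0\}$ in $\C^2$ and, as in an example of \cite{Gue},
\[
\vp=\max\big(-\chi(-\log|z_1|),\ \log|z_2|\big),
\]
where $\chi$ is concave, increasing, unbounded and sublinear. Then $P(\vp)$ has the same interior as $P(0)$, but $1\notin\A_H(\vp)_0$.

These functions also show that no other fixed volume form can replace the Poincar\'e one. If $\Omega$ is a finite measure near $0$ with $\Omega(H)=0$, we can choose $\chi$ growing so slowly that $e^{-4\vp}\in L^1(\Omega)$, while $1\notin\I(\vp_{|H})_0$.
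\end{rema}

\end{document}
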